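# Greedy is Optimal for Semi-Streaming Matching: A Short Direct Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Assadi, Jiang, and Xiang recently showed that half is the best approximation ratio for maximum matching in a single semi-streaming pass. Their proof spans two papers: one reduces the lower bound to constructing objects called blueprints, and the other constructs optimal blueprints from random walks.

We give a short, self-contained proof of this theorem. It keeps their random walks, but needs no blueprints, no Ruzsa–Szemerédi graphs, no optimized starting distribution, and no information theory. Beyond elementary inequalities, it uses only the gambler's ruin formula and Hoeffding's bound.

## 1 Introduction

A single-pass semi-streaming algorithm [FKM+05] reads the edges of an $n$-vertex graph once, in adversarial order, using $n\cdot\mathrm{polylog}(n)$ bits of memory. For **maximum matching**, the greedy algorithm gives a half approximation in this model.

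Whether any algorithm does better was open for two decades. Successive lower bounds reached $2/3$ [GKK12], $1-1/e$ [Kap13], about $0.590$ [Kap21], and about $0.558$ [AJX26a], before Assadi, Jiang, and Xiang [AJX26b] closed the gap. We give a simpler proof of their theorem, in the following quantitative form.

> **Theorem 1.** For every $\delta>0$ there is a $\gamma>0$ with the following property. For all large $n$, there is a distribution over edge streams of $n$-vertex bipartite graphs on which every single-pass algorithm, deterministic or randomized, with at most $n^{1+\gamma/\log\log n}$ bits of memory outputs a $(1/2+\delta)$-approximate matching with probability $o(1)$.

In particular, no semi-streaming algorithm beats half by a constant with any positive constant probability.

### 1.1 The Blueprint Proof of [AJX26a, AJX26b]

To our knowledge, the only earlier proof is the original one, which has two parts.

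The first part [AJX26a] is a general reduction. It constructs an extension of the Ruzsa–Szemerédi graphs of [FLN+02, GKK12], combines it with a constant-size *blueprint* through a graph product, and analyzes the result using information theory.

The second part [AJX26b] constructs blueprints whose vertices are gambler's ruin walks. It matches ruined walks whose maxima are exactly complementary. For this, the starting state is drawn from a distribution, found by linear programming, that makes the law of the maximum symmetric.

We use no result of either paper, but we use several of their ideas. The walks, their reflection, pairing them at their maxima, and aligning the maxima by delays all come from [AJX26b]. Phases with hidden directions, random edge deletions, and a last batch of edges to new vertices come from the line of work [GKK12, Kap13, Kap21, AJX26a]. Coloring points by an inner product, with a buffer between the colors, goes back to [FLN+02].

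### 1.2 Our Construction at a High Level

The graph has $N$ main vertices on each side. Each carries a walk between two absorbing barriers, and the walks advance by one step in each phase of the stream. About two thirds of them are *ruined*, meaning that they end at the lower barrier. In the end, each of the roughly $2N/3$ other vertices receives a private leaf.

The ruined vertices have a nearly perfect matching among themselves, so the optimum is about $4N/3$. A small-space algorithm finds almost no edges between ruined vertices, so its matching has size at most about $2N/3$. Two observations make this plan short to carry out.

**Sorting replaces the linear program.** Put the barriers at $0$ and $1$. We will join two vertices only when their positions sum to *at least* $1$; equality is not needed. This lets every walk start at $1/3$. Sort the ruined walks by their maxima. By the gambler's ruin formula, the walk of normalized rank $q\in[0,2/3]$ has maximum about $1/(3-3q)$. Pair rank $q$ with rank $2/3-q$. The two maxima then sum to
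$$\frac1{3-3q}+\frac1{1+3q}\ \ge\ 1,$$
because the denominators sum to $4$.

**A torus replaces the reduction.** A vertex is a point of a discrete torus together with a start time. Its $t$-th step is read from an inner product with a random vector $u_t\in\{\pm1\}^d$, with opposite signs on the two sides of the graph. We join two neighboring points as soon as their positions sum to at least $1$.

A random vector rarely distinguishes two fixed neighbors. From then on, their walks therefore typically mirror each other, and they cannot both be ruined. On the other hand, moving by $u_t$ itself flips the $t$-th step, so every vertex has a neighbor carrying any walk we like. This supplies the large matching.

We never need induced matchings. It is enough that each edge, when it arrives, is very unlikely to become useful. (See [HMY26] for a description of the original instances in terms of this property.)

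### 1.3 A Further Corollary

In online matching with preemption, the algorithm has unlimited memory and maintains a matching. It may add an edge only on arrival and may discard edges at any time. Our instance also recovers the following result.

**Corollary 1.1** ([AJX26b]). *For any $\delta>0$, no randomized algorithm for online matching with preemption is $(1/2+\delta)$-competitive.*

## 2 Preliminaries

**Notation.** We write $[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$. The maximum matching size of $G$ is $\mu(G)$. An output is an $\alpha$-approximate matching if it is a matching of $G$ with at least $\alpha\cdot\mu(G)$ edges. Algorithms have unlimited time and free access to random bits.

**Fact 2.1** (Gambler's ruin; [LP17, Proposition 2.1]). *For integers $0<a<b$, a simple random walk started at $a$ reaches $0$ before $b$ with probability $1-a/b$.*

**Fact 2.2** ([Hoe63]). *For $w\in\{-1,0,1\}^d$, $h>0$, and a uniform $u\in\{\pm1\}^d$, we have $\Pr(|\langle u,w\rangle|>h)\le 2\exp(-h^2/(2d))$.*

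**Short summaries.** The next lemma says that a short summary of a random set $Z$ cannot name many elements of $Z$ inside an unpredictable target set $B$. It takes the place of the compression bound in [AJX26a]. The proof runs one summary against many independent targets, a standard device in lower bounds for algorithms with advice (see, e.g., [CGLQ20]).

**Lemma 2.3.** *Let $Z$ contain each element of a finite set $E$ independently with probability $1-\varepsilon$, where $0<\varepsilon<1$, and let $\phi(Z)\in\{0,1\}^S$ be a function of $Z$. Let $\omega$ be a random variable independent of $Z$, and let $B(\omega)\subseteq E$ satisfy $\Pr(e\in B(\omega))\le\eta$ for every $e\in E$. Let $F=F(\phi(Z),\omega)$ be a subset of $B(\omega)$ of size at most $n$. Then for every integer $k\ge1$,*
$$\mathbb E\big[\,|F|\cdot\mathbf 1(F\subseteq Z)\,\big]\ \le\ k\eta n+\frac{S+k}{\varepsilon k}.$$

*Proof.* Draw copies $\omega_1,\dots,\omega_k$ of $\omega$, independent of each other and of $Z$. Put $F_i=F(\phi(Z),\omega_i)$, and let $Y$ be the union of those $F_i$ that are contained in $Z$.

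For $i\ne j$, the set $F_i$ is independent of $\omega_j$, so $\mathbb E|F_i\cap F_j|\le\mathbb E|F_i\cap B(\omega_j)|\le\eta n$. By inclusion–exclusion,
$$\mathbb E|Y|\ \ge\ k\cdot\mathbb E\big[\,|F|\cdot\mathbf 1(F\subseteq Z)\,\big]-k^2\eta n.$$

Now fix $\omega_1,\dots,\omega_k$. The set $Y$ is determined by $\phi(Z)$ and the set of indices $i$ with $F_i\subseteq Z$. It thus lies in a family $\mathcal A$ of at most $2^{S+k}$ sets that does not depend on $Z$. Since $Y\subseteq Z$,
$$\mathbb E\big[2^{\varepsilon|Y|}\big]\le\mathbb E\big[(1-\varepsilon)^{-|Y|}\big]\le\sum_{A\in\mathcal A}(1-\varepsilon)^{-|A|}\Pr(A\subseteq Z)=|\mathcal A|\le2^{S+k}.$$
Jensen's inequality gives $\mathbb E|Y|\le(S+k)/\varepsilon$. Comparing the two bounds on $\mathbb E|Y|$ proves the lemma. ∎

## 3 Random Walks on a Line with Complementary Maxima

Fix an integer $m\ge10$ and let $\varepsilon=1/m$. The *walk* of a sequence $y\in\{\pm1\}^\ell$ starts at $m+2$ and takes the steps $y_1,\dots,y_\ell$. It freezes permanently when it reaches $0$, reaches $3m$, or runs out of steps. We call $y$ **ruined** if its walk reaches $0$.

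Let $\rho$ be the fraction of sequences that are ruined. By Fact 2.1, $\rho$ increases to $2/3-2\varepsilon/3$ as $\ell\to\infty$. We fix $\ell=\ell(m)$ such that
$$2/3-\varepsilon\ \le\ \rho\ \le\ 2/3. \tag{1}$$
We also allow walks to start at different times. Let $D=m\ell$ and $T=D+\ell$.

**Definition 3.1.** A **label** is a pair $(\tau,x)\in[D]\times\{\pm1\}^T$. Its walk is the walk of $(x_{\tau+1},\dots,x_{\tau+\ell})$, started at time $\tau$. That is, it is at $m+2$ at time $\tau$, and at each later time $t$ it moves by $x_t$ unless frozen. The label is **ruined** if this walk reaches $0$.

Two labels **meet at time** $t\in[T]$ if both start times are at most $t$ and their positions at time $t$ sum to at least $3m$.

Exactly a $\rho$ fraction of the labels are ruined. We need two further properties.

**Lemma 3.2.**

1. *(Reflection.) If $(\tau,x)$ and $(\tau',x')$ meet at time $t$, and $x'_s=-x_s$ for all $s>t$, then they are not both ruined.*
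2. *(Pairing.) There is a set $\Lambda$ of ruined labels, containing a $(1-\varepsilon)\rho$ fraction of all labels, and a permutation $\pi$ of $\Lambda$ such that every $\lambda\in\Lambda$ meets $\pi(\lambda)$ at some time.*

### 3.1 Proof of Lemma 3.2

**Reflection.** Suppose both labels are ruined. Then neither walk ever visits $3m$, and each freezes only upon reaching $0$. Let $t'\ge t$ be the first time from $t$ onward at which one of them is at $0$. Between $t$ and $t'$ the walks take opposite steps, so their positions at time $t'$ still sum to at least $3m$. The other walk is then at $3m$, a contradiction.

**Pairing.** List the $r=\rho\cdot2^\ell$ ruined sequences as $y^1,\dots,y^r$, so that the maxima of their walks satisfy $p_1\le\dots\le p_r$. We first show that
$$p_i+p_j\ge3m\qquad\text{whenever } i+j=r+1. \tag{2}$$
The walks of $y^1,\dots,y^i$ all reach $0$ before $p_i+1$. Fact 2.1 therefore gives $i/2^\ell\le1-(m+2)/(p_i+1)$, and likewise for $j$. Using $\frac4{a+b}\le\frac1a+\frac1b$ and (1), we get
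$$\frac{4(m+2)}{p_i+p_j+2}\ \le\ \frac{m+2}{p_i+1}+\frac{m+2}{p_j+1}\ \le\ 2-\frac{i+j}{2^\ell}\ \le\ 2-\rho\ \le\ \frac43+\frac1m.$$
Hence $p_i+p_j+2\ge\frac{12m(m+2)}{4m+3}\ge3m+2$, which proves (2).

It remains to make the two maxima occur simultaneously. Suppose the walk of $y^i$ first attains $p_i$ after $q_i\in[0:\ell]$ steps. For $i\in[r]$ and $t\in[\ell+1:D]$, define
$$\Lambda_{i,t}=\big\{(\tau,x):\ \tau=t-q_i\ \text{ and }\ (x_{\tau+1},\dots,x_{\tau+\ell})=y^i\big\}.$$
Since $t-q_i\in[D]$, this set consists of $2^{T-\ell}$ ruined labels, all at position $p_i$ at time $t$. The sets are disjoint, because a label determines $i$ and then $t$.

Let $\Lambda$ be their union, which has size $r(D-\ell)2^{T-\ell}=(1-\varepsilon)\rho\cdot D2^T$. Let $\pi$ map each $\Lambda_{i,t}$ bijectively to $\Lambda_{r+1-i,t}$. By (2), every label in $\Lambda_{i,t}$ meets its image at time $t$. ∎

## 4 The Hard Instance

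We now prove Theorem 1. Given $\delta$, choose $m\ge10$ so that $\varepsilon=1/m$ satisfies
$$\frac{2/3+4\varepsilon}{4/3-2\varepsilon}<\frac12+\delta. \tag{3}$$
The parameters $m,\ell,D,T$ of Section 3 are constants from here on, and asymptotic notation refers to $n\to\infty$.

### 4.1 Setup

Let $d$ be the largest integer for which $N:=D\cdot(2d)^{dT}$ is at most $n/4$. Increasing $d$ by one multiplies $N$ by at most $(6d+6)^T$, so
$$n\le N\cdot d^{O(1)}\qquad\text{and}\qquad d=\Theta(\log n/\log\log n). \tag{4}$$

Let $Q=(\mathbb Z_{2d})^d$. For $u\in\{\pm1\}^d$ and $z\in Q$, define
$$\mathrm{sign}_u(z)=\begin{cases}+1&\text{if }\langle u,z\rangle\bmod 2d\in[0:d-1],\\-1&\text{otherwise.}\end{cases}$$

**Definition 4.1.** Let $L$ and $R$ be two copies of $[D]\times Q^T$, each of size $N$. A pair $((\tau,v),(\tau',v'))\in L\times R$ is **close** if $v'_s-v_s\in\{-1,0,1\}^d$ for every $s\in[T]$.

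Given *directions* $u_1,\dots,u_T\in\{\pm1\}^d$, the vertex $(\tau,v)$ receives the label $(\tau,x)$, where
$$x_s=\mathrm{sign}_{u_s}(v_s)\ \text{ for vertices of }L,\qquad x_s=-\mathrm{sign}_{u_s}(v_s)\ \text{ for vertices of }R.$$
A vertex is **ruined** if its label is.

**Claim 4.2.** *Fix any directions. Every label is carried by exactly $N/(D2^T)$ vertices on each side. Moreover, for any labels $\lambda,\lambda'$, the close pairs contain a perfect matching between the vertices of $L$ labeled $\lambda$ and the vertices of $R$ labeled $\lambda'$.*

*Proof.* Since $\langle u,u\rangle=d$, the bijection $z\mapsto z+u$ of $Q$ reverses $\mathrm{sign}_u$. So each sign is taken by half of $Q$, which gives the first statement.

Let $\lambda=(\tau,x)$ and $\lambda'=(\tau',x')$. Map each $(\tau,v)\in L$ labeled $\lambda$ to $(\tau',v')\in R$, where $v'_s=v_s$ if $x'_s=-x_s$ and $v'_s=v_s+u_s$ otherwise. The pair is close, and the image has label $\lambda'$. The map is an injection between sets of equal size, so it is a bijection. ∎

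### 4.2 The Construction

The vertices of $G$ are $L\cup R$, one private *leaf* for each vertex of $L\cup R$, and $n-4N$ isolated vertices. The stream is generated as follows.

> 1. Sample $u_1,\dots,u_T\in\{\pm1\}^d$ independently and uniformly. Independently of them, let $Z$ contain each close pair independently with probability $1-\varepsilon$.
> 2. For $t=1,\dots,T$, let $E_t$ be the set of close pairs whose labels meet for the first time at time $t$. **Phase $t$** presents the edges $Z\cap E_t$.
> 3. Finally, present the edge from each non-ruined vertex of $L\cup R$ to its leaf.

Each batch is presented in lexicographic order. The graph is bipartite, and no edge appears twice. Positions up to time $t$ depend only on steps up to time $t$, so **$E_t$ is determined by $u_1,\dots,u_t$**.

**Claim 4.3** ("Large matching"). *With probability $1-o(1)$, we have $\mu(G)\ge(4/3-2\varepsilon)N$.*

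*Proof.* Fix the directions. Apply Claim 4.2 to every pair $(\lambda,\pi(\lambda))$ from Lemma 3.2. This gives a matching of $(1-\varepsilon)\rho N$ pairs in $E_1\cup\dots\cup E_T$, all of whose endpoints are ruined.

The number of these pairs that lie in $Z$ has mean $(1-\varepsilon)^2\rho N\ge(\rho-4\varepsilon/3)N$ and variance at most $N$. By Chebyshev's inequality, it is at least $(\rho-2\varepsilon)N$ with probability $1-o(1)$. Adding the $2(1-\rho)N$ leaf edges gives a matching of size at least $(2-\rho-2\varepsilon)N\ge(4/3-2\varepsilon)N$. ∎

Set $h=\varepsilon d/(3T)$, which is at least $1$ for large $n$. Call a pair $((\tau,v),(\tau',v'))\in E_t$ **special** if
$$|\langle u_s,\,v'_s-v_s\rangle|>h\qquad\text{for some }s>t.$$
Here $v'_s-v_s$ is read as an integer vector in $\{-1,0,1\}^d$. Let $B_t$ be the set of special pairs in $E_t$.

Put $c=\varepsilon^2/(54T^2)$, so that $h^2/(2d)=3cd$. For any fixed $u_1,\dots,u_t$ and any $e\in E_t$, Fact 2.2 and a union bound over $s$ give
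$$\Pr_{u_{t+1},\dots,u_T}(e\in B_t)\ \le\ \eta:=2T\cdot2^{-3cd}. \tag{5}$$

**Claim 4.4** ("Small cover"). *The non-special edges of $G$ always have a vertex cover of size at most $(2/3+3\varepsilon)N$.*

*Proof.* Call $(\tau,v)\in L$ *borderline* if, for some $s\in[T]$, the residue $\langle u_s,v_s\rangle$ is within cyclic distance $h$ of $0$ or $d$ in $\mathbb Z_{2d}$. For uniform $v_s\in Q$ this residue is uniform. So at most $T\cdot\frac{2h+1}{d}\cdot N\le\varepsilon N$ vertices are borderline.

Our cover consists of the borderline vertices and the non-ruined vertices of $L\cup R$. By (1), its size is at most $\varepsilon N+2(1-\rho)N\le(2/3+3\varepsilon)N$. It covers all leaf edges.

Consider a non-special edge $((\tau,v),(\tau',v'))\in E_t$ whose left endpoint is not borderline. For every $s>t$, the residue $\langle u_s,v'_s\rangle$ is within distance $h$ of $\langle u_s,v_s\rangle$, so $\mathrm{sign}_{u_s}(v'_s)=\mathrm{sign}_{u_s}(v_s)$. The labels of the endpoints therefore meet at time $t$ and have opposite entries after $t$. By the reflection property of Lemma 3.2, one endpoint is not ruined, so the edge is covered. ∎

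### 4.3 Ratio Calculation

Consider an algorithm with $S\le n\cdot2^{cd}$ bits of memory. By (4), this allows $n^{1+\gamma/\log\log n}$ bits for some $\gamma=\gamma(\delta)>0$. The bounds below are uniform over algorithms, so we may fix the random bits and treat the algorithm as deterministic. We may also assume that its output $M$ is always a set of disjoint vertex pairs. Call $M$ *valid* if all these pairs are edges of $G$.

**Lemma 4.5.** *For every $t\in[T]$, we have $\mathbb E\big[\,|M\cap B_t|\cdot\mathbf 1(M\text{ is valid})\,\big]=o(N)$.*

*Proof.* Condition on $u_1,\dots,u_t$, which fixes $E_t$, and then on $Z\setminus E_t$. What remains random is $Z\cap E_t$ and $\omega=(u_{t+1},\dots,u_T)$. These are independent, $\omega$ is uniform, and $Z\cap E_t$ contains each element of $E_t$ independently with probability $1-\varepsilon$.

The memory state after phase $t$ is a function $\phi(Z\cap E_t)\in\{0,1\}^S$. The set $B_t$ is a function of $\omega$. So is the rest of the stream, because it involves no pair of $E_t$. Hence $F=M\cap B_t$ is a function of $\phi(Z\cap E_t)$ and $\omega$. It has size at most $n$, and it is contained in $Z\cap E_t$ whenever $M$ is valid.

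Apply Lemma 2.3 to the ground set $E_t$, with $\eta$ from (5) and $k=\lceil2^{2cd}\rceil$. The conditional expectation is at most
$$k\eta n+\frac{S+k}{\varepsilon k}=O\big(n\cdot2^{-cd}+1\big),$$
which is $o(N)$ by (4). ∎

*Proof of Theorem 1.* Sum Lemma 4.5 over the $T$ phases and apply Markov's inequality. With probability $1-o(1)$, the output $M$ is either invalid or has at most $\varepsilon N$ special edges.

By Claim 4.4, a valid output with at most $\varepsilon N$ special edges has size at most $(2/3+4\varepsilon)N$. By Claim 4.3, $\mu(G)\ge(4/3-2\varepsilon)N$ with probability $1-o(1)$. So by (3), with probability $1-o(1)$ the output is invalid or has fewer than $(1/2+\delta)\,\mu(G)$ edges. ∎

*Proof of Corollary 1.1.* Run a preemptive algorithm on the same stream, and let $M$ be its final matching. Every edge of $M\cap E_t$ belongs to the matching held after phase $t$. That matching has at most $N$ edges and, given $u_1,\dots,u_t$, is independent of $u_{t+1},\dots,u_T$. Hence $\mathbb E|M\cap B_t|\le\eta N$ by (5).

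Claims 4.3 and 4.4 now give $\mathbb E\,\mu(G)\ge(4/3-2\varepsilon-o(1))N$ and $\mathbb E|M|\le(2/3+3\varepsilon+o(1))N$. By (3), $\mathbb E|M|<(1/2+\delta)\,\mathbb E\,\mu(G)$ for large $n$. ∎

## References

- **[AJX26a]** S. Assadi, M. Jiang, M. Xiang. Semi-streaming matching in a single pass I: A new framework for lower bounds via blueprints. STOC 2026; arXiv:2607.14644.
- **[AJX26b]** S. Assadi, M. Jiang, M. Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.
- **[CGLQ20]** K.-M. Chung, S. Guo, Q. Liu, L. Qian. Tight quantum time-space tradeoffs for function inversion. FOCS 2020.
- **[FKM+05]** J. Feigenbaum, S. Kannan, A. McGregor, S. Suri, J. Zhang. On graph problems in a semi-streaming model. *Theoretical Computer Science* 348, 2005.
- **[FLN+02]** E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld, A. Samorodnitsky. Monotonicity testing over general poset domains. STOC 2002.
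- **[GKK12]** A. Goel, M. Kapralov, S. Khanna. On the communication and streaming complexity of maximum bipartite matching. SODA 2012.
- **[HMY26]** M. Hajiaghayi, M. Monemizadeh, X. Yang. The complexity of submodular matching in one-pass streams. arXiv:2611.35129, 2026.
- **[Hoe63]** W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58, 1963.
- **[Kap13]** M. Kapralov. Better bounds for matchings in the streaming model. SODA 2013.
- **[Kap21]** M. Kapralov. Space lower bounds for approximating maximum matching in the edge arrival model. SODA 2021.
- **[LP17]** D. A. Levin, Y. Peres. *Markov Chains and Mixing Times*, second edition. American Mathematical Society, 2017.
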